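\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Kato's formula and the functions that preserve sectoriality]
{Kato's formula and the functions that preserve sectoriality of quaternionic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

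\begin{document}

\begin{abstract}
Kato's theorem, in the quaternionic form due to Colombo and Gantner, says that the
fractional powers of an operator of type $(M,\omega)$ are sectorial and gives an integral
formula for their $S$-resolvent. For each $\omega\in[0,\pi)$ we determine all intrinsic
functions that can take the place of $s^\alpha$. On general Banach spaces the necessary and
sufficient condition is a uniform $L^1$ bound for the kernel of Kato's formula. On Hilbert
spaces, and on $L^r$ for $1<r<\infty$, it is a strictly weaker condition on the
$q$-variation along one ray. On every space with an unconditional basis one of these two
conditions is the answer, and super-reflexivity decides which. We also find the optimal
angle and the optimal constant.

The results hold for complex operators too, where they answer questions of Batty, Gomilko
and Tomilov.
\end{abstract}

\maketitle

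\section{Introduction}

Fractional powers are a standard way of passing from a sectorial operator to new generators
of analytic semigroups. The basic result is due to Kato \cite{Kato}: if $A$ is of type
$(M,\omega)$ on a complex Banach space and $0<\alpha<1$, then $A^\alpha$ is of type
$(M,\alpha\omega)$, and its resolvent is an average of resolvents of $A$. Colombo and Gantner
\cite[Theorem 5.5]{CG} proved the same for a densely defined quaternionic operator $T$, with
the formula
\begin{equation}\label{KatoOld}
S_R^{-1}(p,T^\alpha)=\frac{\sin(\alpha\pi)}{\pi}\int_0^\infty
t^\alpha\big(p^2-2pt^\alpha\cos(\alpha\pi)+t^{2\alpha}\big)^{-1}S_R^{-1}(-t,T)\,dt .
\end{equation}
The quaternionic $H^\infty$-calculus \cite{ACQS} was later used to treat all positive
exponents \cite{CG2}. For powers of bisectorial Clifford operators see \cite{CMS}.

We recall what is known in the complex case about functions other than powers. Hirsch
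\cite{Hirsch} extended Kato's theorem to complete Bernstein functions; see also \cite{BBL}.
Gomilko and Tomilov \cite{GT} proved that every Bernstein function preserves sectorial
operators of angle $\omega<\pi/2$. Batty, Gomilko and Tomilov \cite{BGT} asked which
functions preserve sectorial operators of a given angle, on all Banach spaces or on a given
one; these are their questions (Q1), (Q2) and (Q1$'$). For self-maps of the right half-plane
that are real on the positive axis, they found a Kato-type formula and a sufficient integral
condition, and they showed that some condition is needed. In \cite{BGT2} they constructed a
bounded calculus for functions of bounded variation along rays. We know of no condition in
the literature that is both necessary and sufficient, in either setting.

In this paper we give such conditions. Let $0\le\omega<\varphi\le\pi$, and let $f\not\equiv0$
be an intrinsic slice hyperholomorphic function on the sector $\{s\ne0:\arg s<\varphi\}$,
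polynomially bounded at $0$ and $\infty$ on each smaller sector. We identify $f$ with its
restriction to $\Sigma_\varphi=\{z\in\C\setminus\{0\}:|\arg z|<\varphi\}$. We say that $f$
\emph{preserves type $\omega$ on $V$} if $f(T)$ is sectorial for every injective operator $T$
of type $\omega$ on the quaternionic Banach space $V$. An angle $\theta\in(\omega,\varphi)$ is
\emph{admissible} if $f(\Sigma_{\theta'})\subset\Sigma_\psi$ for some $\theta'>\theta$ and
$\psi<\pi$. The two conditions are the following.
\begin{enumerate}
\item[(B)] There is an admissible angle $\theta$ such that
\[
\sup_{\lambda>0}\int_0^\infty
\frac{\lambda\,|\Im f(te^{i\theta})|}{|\lambda+f(te^{i\theta})|^2}\,\frac{dt}{t}<\infty .
\]
\item[(H)] There is an admissible angle, and for every $q>1$ the $q$-variation of
$t\mapsto\lambda/(\lambda+f(te^{i\omega}))$ on $(0,\infty)$ is bounded uniformly in $\lambda>0$.
\end{enumerate}

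Theorem~\ref{main} says that \emph{$f$ preserves type $\omega$ on all Banach spaces if and
only if {\rm(B)} holds, and on an infinite-dimensional Hilbert space if and only if {\rm(H)}
holds}. More generally, (H) is the exact condition on every super-reflexive space with a
basis, and (B) is the exact condition on every space with an unconditional basis that is not
super-reflexive. Condition (H) is strictly weaker than (B): the function
$13+\sin(\log s)/\log s$ separates them.

In all these cases $f(T)$ is of type
\begin{equation}\label{omegaf}
\omega_f:=\sup_{t>0}|\arg f(te^{i\omega})|,
\end{equation}
this angle is optimal, and Kato's formula holds for $f(T)$ (Theorem~\ref{Kato}). The operator
$T$ need not be densely defined, and it need not be injective if $f(0)<\infty$. Finally,
Theorem~\ref{constant} computes the best constant $C$ in $M(f(T))\le C\,M(T)$ for self-maps
of the slit space $\HH\setminus(-\infty,0]$ that fix $0$ and $\infty$. Kato's value $C=1$
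occurs exactly for the complete Bernstein functions.

We point out which parts have precedents. Condition (B) is the condition of \cite{BGT},
taken at one angle, and formula \eqref{KatoNew} is the quaternionic form of their resolvent
formula. In the complex case the sufficiency of (B) is thus essentially contained in
\cite{BGT,BGT2}. The new results are the necessity of (B), everything concerning (H), and
the lower bound for the constant. The sufficiency of (H) rests on an estimate for arbitrary
sectorial operators on super-reflexive spaces (Lemma~\ref{key}). Its proof adapts the
argument used by Gurari\u{\i} and Gurari\u{\i} \cite{GG} and by James \cite{James} for
Schauder bases.

\medskip
\noindent{\it Outline of the paper}.
Section~\ref{Pre} collects the definitions and the facts that we quote. Section~\ref{Calc}
constructs a calculus for functions of finite variation, and Section~\ref{KatoSect} deduces
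Kato's formula from it. Section~\ref{Nec} proves that the conditions are necessary, and
Section~\ref{Const} is devoted to the constant. The appendix contains the proof of a lemma
on the geometry of Banach spaces.

\section{Preliminary results}\label{Pre}

\subsection{Sectorial quaternionic operators}
Let $V$ be a two-sided quaternionic Banach space. Then $V=X\otimes_\R\HH$, where $X$ is the
real space of vectors that commute with all quaternions. We say that $V$ has a basis, or an
unconditional basis, if $X$ has an infinite Schauder basis of that kind. The space $V$ is
super-reflexive if and only if, as a real space, it has an equivalent uniformly convex norm
\cite{Enflo}.

Let $T$ be a closed right linear operator and let $s=u+Jv$, with $u,v\in\R$ and $J$ an
imaginary unit. Then $s\in\rho_S(T)$ if $Q_s(T)=T^2-2uT+|s|^2$ has a bounded inverse, and in
this case $S_R^{-1}(s,T)=(\overline s-T)Q_s(T)^{-1}$.

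\begin{definition}
The operator $T$ is of \emph{type} $\omega\in[0,\pi)$ if, for each $\theta\in(\omega,\pi)$,
the set $\{s\neq0:\arg s\ge\theta\}$ lies in $\rho_S(T)$ and $|s|\,\|S_R^{-1}(s,T)\|$ is
bounded on it. It is \emph{sectorial} if it is of some type. We then put
\[
\Phi_\tau=\tau(\tau+T)^{-1},\qquad M(T)=\sup_{\tau>0}\|\Phi_\tau\|,
\]
and we say that $T$ is of type $(M,\omega)$ if moreover $M(T)\le M$.
\end{definition}

Let $T_\C$ be the complexification of $T$, regarded as a real linear operator, and let
$z=u+iv$. Then $Q_s(T)_\C=(z-T_\C)(\overline z-T_\C)$, and conjugation interchanges the two
factors. Hence $s\in\rho_S(T)$ if and only if $z\in\rho(T_\C)$, and
\begin{equation}\label{transfer}
(z-T_\C)^{-1}=R_0-iR_1,\qquad S_R^{-1}(s,T)=R_0-JR_1,
\end{equation}
with $R_0=(u-T)Q_s(T)^{-1}$ and $R_1=vQ_s(T)^{-1}$. So $T$ is of type $\omega$ if and only if
$T_\C$ is sectorial of angle $\omega$. For intrinsic $f$, the Cauchy integrals that define
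$f(T)$ and $f(T_\C)$ are the same real combination of the operators $R_0$ and $R_1$, so
$f(T)_\C=f(T_\C)$. For a related reduction see \cite{Gantner}. We drop the index $\C$ from
now on.

In the examples we identify $\C$ with one complex plane $\C_I\subset\HH$. If $T$ commutes
with left multiplication by $I$, then it is a complex linear operator, and $T_\C$ is similar
to the direct sum of $T$ and its conjugate. Its type and its intrinsic functions are then
the classical ones.

\subsection{The functional calculus}
We use the following facts from \cite[Chapters 1--3]{Haase}. Let $T$ be of type
$\omega<\theta$. Let $H_0^\infty(\Sigma_\theta)$ consist of the bounded holomorphic functions
with polynomial decay at $0$ and $\infty$, and let $\mathcal E$ be the span of this space,
$1$ and $(1+z)^{-1}$. Put $e(z)=z/(1+z)^2$.
\begin{enumerate}[(F1)]
\item The Cauchy integral defines a homomorphism $h\mapsto h(T)$ on $\mathcal E$, and
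$\sup_{t>0}\|h(T/t)\|<\infty$ for each $h\in\mathcal E$.
\item $\ker T^n=\ker e(T)^n=\ker T$ for all $n\ge1$.
\item If $T$ is injective and $f$ is polynomially bounded, then $f(T)=e(T)^{-n}(e^nf)(T)$
for large $n$. If $(p-f)^{-1}$ is bounded and $(p-f)^{-1}(T)$ is a bounded operator, then
this operator is the resolvent of $f(T)$ at $p$. Moreover $T^{-1}$ is of type $\omega$, and
$f(T^{-1})=\tilde f(T)$ with $\tilde f(z)=f(1/z)$.
\end{enumerate}
We also use that, when the angle between $z,w\in\C$ is at least $\gamma\in[0,\pi]$,
\begin{equation}\label{angle}
|z-w|\ge\sin(\gamma/2)\,(|z|+|w|).
\end{equation}

\subsection{Variation along rays}
For $h:(0,\infty)\to\C$ put
\[
v_N(h)=\sup_{t_0<\dots<t_N}\sum_{j=1}^N|h(t_j)-h(t_{j-1})|,\qquad
\Var_q(h)=\sup_N\sup_{t_0<\dots<t_N}\Big(\sum_{j=1}^N|h(t_j)-h(t_{j-1})|^q\Big)^{1/q}.
\]
For a function $g$ on a sector, $v_N(g;y)$ and $\Var_q(g;y)$ refer to $t\mapsto g(te^{iy})$.
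H\"older's inequality gives $v_N\le N^{1-1/q}\Var_q$. Conversely, if $v_N\le BN^\eps$ for all
$N$, then the $n$-th largest increment in any partition is at most
$v_{2n}/n\le2Bn^{\eps-1}$, so $\Var_q\le C_{q,\eps}B$ when $q(1-\eps)>1$. We write
\[
g_\lambda=\frac{\lambda}{\lambda+f}\qquad(\lambda>0).
\]
The variation condition in (H) is then equivalent to
\begin{equation}\label{Hbis}
\sup_{\lambda,N}N^{-\eps}v_N(g_\lambda;\omega)<\infty\qquad\text{for every }\eps\in(0,1).
\end{equation}

For $\theta\in(0,\pi)$ and a function $g$ holomorphic on a larger sector, we set
$\nu=\pi/\theta>1$ and
\[
\Psi(z)=\frac1{1+z^\nu},\qquad \chi(z)=\frac{\nu z^\nu}{(1+z^\nu)^2},\qquad
m_g(t)=\frac1{2\theta}\int_{-\theta}^{\theta}g(te^{iy})\,dy .
\]
Then $t\,\partial_t\Psi(z/t)=\chi(z/t)$, and
\begin{equation}\label{mprime}
m_g'(t)=\frac{g(te^{i\theta})-g(te^{-i\theta})}{2i\theta t},\qquad
v_N(m_g)\le\sup_{|y|\le\theta}v_N(g;y).
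\end{equation}
In particular, the integral in (B) equals $\theta\Var_1(m_{g_\lambda})$.

\begin{lemma}\label{repr}
If $g$ is bounded and holomorphic on $\Sigma_{\theta'}$, where $\theta<\theta'<\pi$, then
\begin{equation}\label{reprf}
g(z)=\int_0^\infty m_g(t)\chi(z/t)\,\frac{dt}t,\qquad z\in\Sigma_\theta .
\end{equation}
Consequently $v_N(g;y)\le C_y\,v_N(m_g)$, with $C_y$ locally bounded on $(-\theta,\theta)$.
If $m_g$ has a limit at $0$ or $\infty$, then $g$ has the same limit along each ray of
$\Sigma_\theta$.
\end{lemma}
\begin{proof}
Let $g\in H_0^\infty$. Cauchy's formula for $\zeta\mapsto g(\zeta^{1/\nu})$ on the slit
plane, the substitution $\zeta=-t^\nu$ on the cut and \eqref{mprime} give
$g(z)=-\int_0^\infty\Psi(z/t)m_g'(t)\,dt$. An integration by parts yields \eqref{reprf}. For
general $g$, apply this to $g(z)z^\delta(1+z)^{-2\delta}$ and let $\delta\downarrow0$. The
other claims follow from $g(re^{iy})=\int_0^\infty m_g(rt)\chi(e^{iy}/t)\,dt/t$, because this
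kernel is integrable and has integral $1$.
\end{proof}

\section{A calculus for functions of finite variation}\label{Calc}

In this section $T$ is of type $\omega$ and $\omega<\theta<\pi$. Since $\nu>1$, the functions
$\Psi$, $\chi$, $z\chi$, $\chi/z$ and $(1-\Psi)/z$ belong to $\mathcal E$ on each sector
smaller than $\Sigma_\theta$. We have $1-\Phi_\tau=T\Phi_\tau/\tau$, and therefore
$\Phi_\tau h(T/t)=(\tau/t)(1-\Phi_\tau)(h/z)(T/t)$ whenever $h,h/z\in\mathcal E$. By (F1),
\begin{equation}\label{local}
\|\Phi_\tau\chi(T/t)\|+\|\Phi_\tau(1-\Psi(T/t))\|\le C\frac\tau t,\qquad
\|(1-\Phi_\tau)\chi(T/t)\|\le C\frac t\tau .
\end{equation}
For a bounded measurable function $m$ supported in a compact subinterval of $(0,\infty)$, put
\[
\mathcal J(m)=\int_0^\infty m(t)\chi(T/t)\,\frac{dt}t .
\]
We say that $m$ has $N$ steps if that interval is a union of at most $N$ intervals on each of
which $m$ is constant. Since $\mathcal J(1_{[a,b]})=\Psi(T/b)-\Psi(T/a)$, we then have
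$\|\mathcal J(m)\|\le CN\|m\|_\infty$. On super-reflexive spaces one gains a power of $N$.

\begin{lemma}\label{key}
Let $V$ be super-reflexive. There is $\eta\in(0,1)$, depending only on $V$ and $M(T)$ and not
on $\theta$, such that
\[
\|\mathcal J(m)\|\le C_{T,\theta}\,N^{1-\eta}\|m\|_\infty
\]
for every function $m$ with $N$ steps.
\end{lemma}
\begin{proof}
We may take $m$ real, and we work on $V$ with a uniformly convex real norm. Let $\delta$ be
its modulus of convexity and let $K=1+2\sup_\tau\|\Phi_\tau\|$ in this norm. Let $U_N$ be the
supremum of $\|\mathcal J(m)\|$ over real $m$ with $N$ steps and $|m|\le1$.

Let $m$ have $2N$ steps, $|m|\le1$ and $\|x\|\le1$. Choose $\tau$ so that $m1_{(0,\tau)}$ and
$m1_{(\tau,\infty)}$ have $N$ steps, and set
\[
u=\mathcal J(m1_{(0,\tau)})x,\qquad w=\mathcal J(m1_{(\tau,\infty)})x .
\]
Then $\|u\|,\|w\|\le U_N$. Integrating \eqref{local} gives
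$\|u-\Phi_\tau u\|+\|\Phi_\tau w\|\le C_0$, where $C_0$ does not depend on $N$, $m$, $\tau$
or $x$. The identity
\[
u+w=(2\Phi_\tau-1)(u-w)+2(u-\Phi_\tau u)+2\Phi_\tau w
\]
shows that $\|u+w\|\le K\|u-w\|+2C_0$. If $\|u-w\|\le U_N/K$, it follows that
$\|u+w\|\le U_N+2C_0$. Otherwise uniform convexity gives $\|u+w\|\le2(1-\delta(1/K))U_N$.
Hence
\[
U_{2N}\le\beta U_N+2C_0,\qquad \beta:=\max\{3/2,\ 2(1-\delta(1/K))\}<2 .
\]
Thus $U_{2^k}+4C_0\le\beta^k(U_1+4C_0)$, and we take $\eta=1-\log_2\beta$.
\end{proof}

The next lemma uses a decomposition into step functions in the manner of \cite{CRS}.

\begin{lemma}\label{steps}
Let $V$ and $\eta$ be as in Lemma~\ref{key}, let $0\le\eps<\eta$, and put
$\gamma=(\eta-\eps)/(1-\eps)$. Let $m$ be continuous on $[a,b]\subset(0,\infty)$. Suppose
that, on this interval, $|m|\le A$ and $v_N(m)\le BN^\eps$ for all $N$, where $0<A\le B$. Then
$\|\mathcal J(m1_{[a,b]})\|\le CA^\gamma B^{1-\gamma}$, with $C$ independent of $a$, $b$ and $m$.
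\end{lemma}
\begin{proof}
Let $\delta_k=2^{-k}A$. Starting at $t_0=a$, let $t_{j+1}$ be the first $t>t_j$ with
$|m(t)-m(t_j)|=\delta_k$. If $n$ such points occur, then $n\delta_k\le Bn^\eps$. Freezing $m$
at the points $t_j$ therefore gives a function $m_k$ with at most
$2(B/\delta_k)^{1/(1-\eps)}$ steps, such that $|m_k|\le A$ and $|m-m_k|\le\delta_k$. We apply
Lemma~\ref{key} to each term of $m=m_0+\sum_{k\ge1}(m_k-m_{k-1})$. Since
$(1-\eta)/(1-\eps)=1-\gamma$, we obtain the bound
$C\sum_{k\ge0}\delta_k(B/\delta_k)^{1-\gamma}\le C'A^\gamma B^{1-\gamma}$.
\end{proof}

\begin{definition}
Let $\mathcal A_{\theta,\eps}$ be the algebra of functions $g$ that are bounded and
holomorphic on some sector larger than $\Sigma_\theta$ and satisfy
\[
[g]:=\sup_{\Sigma_\theta}|g|+\sup_{|y|\le\theta}\ \sup_NN^{-\eps}v_N(g;y)<\infty .
\]
\end{definition}

\begin{theorem}\label{calculus}
Assume that $\eps=0$, or that $V$ is super-reflexive and $0\le\eps<\eta$. Each
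$g\in\mathcal A_{\theta,\eps}$ has limits $g(0)$ and $g(\infty)$ along the rays of
$\Sigma_\theta$, and the improper integral in
\begin{equation}\label{gT}
g[T]:=g(\infty)-\int_0^\infty\Psi(T/t)\,m_g'(t)\,dt
\end{equation}
converges in operator norm. The map $g\mapsto g[T]$ is a homomorphism, and
$\|g[T]\|\le C[g]$. Moreover, $g[T]$ is the only bounded operator $G$ such that
\begin{equation}\label{char}
e(T)G=(eg)(T)\qquad\text{and}\qquad\lim_{\tau\to0}\|\Phi_\tau(G-g(0))\|=0 .
\end{equation}
In particular it does not depend on $\theta$, and it equals $g(T)$ if $T$ is injective.
\end{theorem}
\begin{proof}
Write $m=m_g$. By \eqref{mprime}, $v_N(m)\le[g]N^\eps=o(N)$. So $m$ has limits at $0$ and
$\infty$, and by Lemma~\ref{repr} these are the limits of $g$. If $\eps=0$, then
$\int|m'|\le[g]$ and the integral converges absolutely. In the other case we use that, for
every constant $c$,
\begin{equation}\label{parts}
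\int_a^b\Psi(T/t)m'(t)\,dt=\Big[(m(t)-c)\Psi(T/t)\Big]_a^b-\mathcal J\big((m-c)1_{[a,b]}\big).
\end{equation}
With $c=0$, Lemma~\ref{steps} bounds this by $C[g]$. With $c=g(0)$ and $c=g(\infty)$, it gives
the Cauchy criterion at the two ends, because $A$ can then be taken small.

The functions $g_{a,b}(z)=g(\infty)-\int_a^b\Psi(z/t)m'(t)\,dt$ belong to $\mathcal E$ on each
sector smaller than $\Sigma_\theta$. By the scalar version of \eqref{parts} and by
\eqref{reprf}, they are uniformly bounded there and converge pointwise to $g$ as $a\to0$ and
$b\to\infty$. Dominated convergence in the Cauchy integral gives
$e(T)g[T]=\lim(eg_{a,b})(T)=(eg)(T)$. Next,
\begin{equation}\label{at0}
g[T]-g(0)=\int_0^\infty(1-\Psi(T/t))\,m'(t)\,dt
\end{equation}
converges in norm. The second property in \eqref{char} holds for each truncation of this
integral by \eqref{local}, and hence for the limit.

Suppose that $D$ is bounded, $e(T)^2D=0$ and $\Phi_\tau D\to0$. By (F2), $\ran D\subset\ker T$,
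so $D=\Phi_\tau D\to0$ and $D=0$. This proves uniqueness. It also proves multiplicativity.
Indeed, let $D=g[T]h[T]-(gh)[T]$. All the operators involved commute, so
$e(T)^2D=(eg)(T)(eh)(T)-e(T)(egh)(T)=0$, and $\Phi_\tau D\to0$ by \eqref{char}.
\end{proof}

\section{Kato's formula for intrinsic functions}\label{KatoSect}

Let $f$ be as in the introduction, and suppose that it has an admissible angle. For
admissible $\theta$ and for $\theta=\omega$, put
$\psi(\theta)=\sup_{|\arg z|\le\theta}|\arg f(z)|$. The function $w\mapsto\arg f(e^w)$ is
bounded and harmonic on a strip, so its gradient is bounded on narrower strips. Hence $\psi$
is continuous. The maximum principle and the symmetry $f(\overline z)=\overline{f(z)}$ give
$\psi(\omega)=\omega_f$. By \eqref{angle}, the functions $g_\lambda$ are uniformly bounded on
$\overline{\Sigma}_\theta\setminus\{0\}$ for every admissible $\theta$.

\begin{lemma}\label{spread}
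If {\rm(B)} holds, then $\sup_\lambda[g_\lambda]<\infty$ in $\mathcal A_{\theta,0}$ for all
$\theta>\omega$ close to $\omega$. If {\rm(H)} holds and $\eps\in(0,1)$, then the same is true
in $\mathcal A_{\theta,\eps}$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{repr}, applied with the angle in (B). For the second,
fix an admissible $\theta_1$, points $t_0<\dots<t_N$ and numbers $|c_j|=1$, and consider
\[
F(z)=\sum_{j=1}^Nc_j\big(g_\lambda(t_jz)-g_\lambda(t_{j-1}z)\big).
\]
We have $|F|\le CN$ for $|\arg z|\le\theta_1$. By \eqref{Hbis} and symmetry,
$|F|\le CN^{\eps/2}$ for $\arg z=\pm\omega$. The three lines theorem gives $|F|\le CN^{\eps}$
for $|\arg z|\le\omega+(\theta_1-\omega)\eps/2$. The constants do not depend on $\lambda$,
$N$, $t_j$ or $c_j$, and the claim follows.
\end{proof}

\begin{theorem}\label{Kato}
Assume {\rm(B)}, or assume {\rm(H)} and that $V$ is super-reflexive. Then the limits $f(0)$
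and $f(\infty)$ along the positive axis exist in $[0,\infty]$. Let $T$ be of type $\omega$ on
$V$, and suppose that $T$ is injective or that $f(0)<\infty$. Then there is a unique closed
right linear operator $f(T)$ with the following property. For every $\theta>\omega$
sufficiently close to $\omega$ and every quaternion $p\ne0$ with $\arg p>\psi(\theta)$,
\begin{equation}\label{KatoNew}
S_R^{-1}(p,f(T))=(p-f(\infty))^{-1}
+\frac1\theta\int_0^\infty b(t)\big(p^2-2pa(t)+a(t)^2+b(t)^2\big)^{-1}
t^{\nu-1}S_R^{-1}(-t^\nu,T^\nu)\,dt .
\end{equation}
Here $f(te^{i\theta})=a(t)+ib(t)$ and $\nu=\pi/\theta$, the first term is $0$ if
$f(\infty)=\infty$, and the improper integral converges in norm. Moreover:
\begin{enumerate}[\rm(i)]
\item $f(T)$ is of type $\omega_f$, and no smaller angle works for all $T$.
\item If $T$ is injective, then $f(T)$ is the operator given by the $H^\infty$-calculus.
\item If $T$ is densely defined, and if $T$ has dense range or $f(0)<\infty$, then $f(T)$ is
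densely defined.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\eps=0$ in the first case and $\eps=\eta/2$ in the second, and take $\theta$ as in
Lemma~\ref{spread}. Since $g_1\in\mathcal A_{\theta,\eps}$, the limits of $f$ exist. Let
$\psi(\theta)<\psi<\pi$, and let $p\in\C\setminus\{0\}$ with $|\arg p|\ge\psi$. Put
$r_p=(p-f)^{-1}$ and $\lambda=|p|$. By \eqref{angle}, with $c=\sin((\psi-\psi(\theta))/2)$,
\[
|p\,r_p(z)|\le c^{-1},\qquad |p|\,|r_p(z)-r_p(z')|\le c^{-2}|g_\lambda(z)-g_\lambda(z')|
\qquad(|\arg z|,|\arg z'|\le\theta).
\]
Thus $r_p\in\mathcal A_{\theta,\eps}$ and $[r_p]\le C/|p|$. By Theorem~\ref{calculus}, the
operators $r_p[T]$ satisfy the resolvent identity, and $\|r_p[T]\|\le C/|p|$.

Choose $n$ such that $h=e^n(1+f)\in H_0^\infty$. By \eqref{char},
\begin{equation}\label{reg}
h(T)e(T)\,r_{-1}[T]=-e(T)^{n+1}.
\end{equation}
So $r_{-1}[T]x=0$ implies $x\in\ker T$. On $\ker T$ the operator $r_{-1}[T]$ acts as the
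scalar $-(1+f(0))^{-1}$, by \eqref{at0}. Under either hypothesis, therefore, $r_{-1}[T]$ is
injective. Hence $r_p[T]$ is the resolvent of the closed operator $f(T):=-1-r_{-1}[T]^{-1}$.
This operator acts on $V$ and is right linear, because $r_{-1}[T]$ is a limit of real linear
combinations of the identity and the operators $\Psi(T/t)$. Statement (ii) follows from (F3).

Since $\psi(\theta)\to\omega_f$ as $\theta\downarrow\omega$, the operator $f(T)$ is of type
$\omega_f$. If $T$ is left multiplication by $te^{I\omega}$, then $f(T)$ is left
multiplication by $f(te^{I\omega})$. This completes the proof of (i).

By \eqref{mprime},
\[
m_{r_p}'(t)=\frac{b(t)}{\theta t\,(p^2-2pa(t)+a(t)^2+b(t)^2)} .
\]
Also $\Psi(T/t)=t^\nu(t^\nu+T^\nu)^{-1}=-t^\nu S_R^{-1}(-t^\nu,T^\nu)$. We insert these in
\eqref{gT} and separate real and imaginary parts. By \eqref{transfer}, applied to $f(T)$, we
may then replace $i$ by any imaginary unit of $\HH$. This gives \eqref{KatoNew}.

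Finally, let $T$ be densely defined and $y\in\overline{\ran T}$. The vectors
$((1-\Phi_\tau)\Phi_{1/\tau})^{n+1}y$ lie in $\ran e(T)^{n+1}$ and tend to $y$ as $\tau\to0$.
By \eqref{reg}, the closure of $\ran r_{-1}[T]$ contains $\overline{\ran T}$. By \eqref{at0},
$r_{-1}[T]-r_{-1}(0)$ maps into $\overline{\ran T}$. So that closure is the whole space if
$T$ has dense range or $r_{-1}(0)\ne0$. This proves (iii).
\end{proof}

The classical generation theorem, applied to the complexification, gives the following.

\begin{corollary}
In the situation of Theorem~\ref{Kato}{\rm(iii)}, if $\omega_f<\pi/2$, then $-f(T)$ generates
a strongly continuous semigroup of right linear operators that is bounded and analytic.
\end{corollary}

\begin{example}\label{examples}
(a) If $\alpha>0$ and $\alpha\omega<\pi$, then $s^\alpha$ satisfies (B), because the
integrand is at most $C\lambda t^{\alpha-1}(\lambda+t^\alpha)^{-2}$. Here
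$\omega_f=\alpha\omega$.

(b) A nonzero Bernstein function satisfies $|\arg f(z)|\le|\arg z|$, $\Re f(z)\ge f(\Re z)$
and $|f'(z)|\le f'(\Re z)$ for $\Re z>0$. Hence $\Var_1(g_\lambda;y)\le1/\cos y$, and (B)
holds for $\omega<\pi/2$. This gives the quaternionic form of the theorem of \cite{GT}.

(c) If $\omega=0$, then every $f$ that has an admissible angle and is monotone on
$(0,\infty)$ satisfies (H).

(d) Condition (B) implies (H), by Lemma~\ref{repr}. The converse fails for every $\omega$.
Let $f(s)=13+\sin(\log s)/\log s$. For $|\Im w|\le\pi$ we have $|\sin w/w|\le\cosh\pi<12$, so
$\Re f>1$ and $|g_\lambda(z)-g_\lambda(z')|\le|f(z)-f(z')|$. On this strip $\sin w/w$ and its
derivative are $O(1/(1+|\Re w|))$. Splitting at $|\Re w|=N$ gives
$v_N(g_\lambda;\omega)\le C\log(1+N)$, so (H) holds. But $\Var_1(g_1;0)=\infty$, so (B) fails
by Lemma~\ref{spread}.
\end{example}

\section{Necessity of the conditions}\label{Nec}

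We test $f$ on block diagonal operators. The blocks are built from multipliers of conditional
bases, a method that goes back to \cite{BC}; see also \cite{Schw}. Weighted trigonometric
bases similar to the one below appear in \cite{STW,Schw}.

In this section $\ell_r^d$ is complex unless otherwise stated. Let $b_0,\dots,b_N$ be a basis
of $\ell_r^{N+1}$ whose partial sum projections have norm at most $K$. For
$0<t_0<\dots<t_N$, define the \emph{multiplier} $A$ by $Ab_j=t_jb_j$, and write
$\Delta_jh=h(t_j)-h(t_{j-1})$. Summation by parts gives
\begin{equation}\label{Abel}
\|h(A)\|\le K\Big(|h(t_N)|+\sum_{j=1}^N|\Delta_jh|\Big).
\end{equation}

\begin{lemma}\label{bases}
Let $N\ge1$.
\begin{enumerate}[\rm(a)]
\item There is a basis of $\ell_1^{N+1}$ with $K=1$ such that $\|h(A)\|\ge\sum_j|\Delta_jh|$
for all $h$.
\item Let $\eps\in(0,1)$. There is a basis of $\ell_2^{N+1}$ with $K\le K_\eps$ such that
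$\|h(A)\|\ge c_\eps N^{-\eps}\big|\sum_j(-1)^j\Delta_jh\big|$ for all $h$. The constants
$K_\eps$ and $c_\eps>0$ do not depend on $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $u_j$ be the unit vectors, and put $b_0=u_0$ and $b_j=u_j-u_{j-1}$. The $j$-th
projection maps $u_k$ to $u_{\min(j,k)}$, so $K=1$. Moreover
$h(A)u_N=h(t_N)u_N-\sum_j(\Delta_jh)u_{j-1}$.

(b) The weight $w(x)=|\tan(x/2)|^{1-\eps}$ on the circle is an $A_2$ weight. So the Fourier
partial sums are uniformly bounded on $L^2(w)$ \cite{HMW}. Take $b_j=e^{ijx}$ for
$0\le j\le N$; their span in $L^2(w)$ is isometric to $\ell_2^{N+1}$. Let $D=\sum_jb_j$. From
$|D(x)|\le C\min(N,1/|x|)$ on $[-\pi,\pi]$ we get $\int|D|^2w\le CN^\eps$. The functional
$\sum c_jb_j\mapsto\sum(-1)^jc_j$ is a multiple of integration against $\overline{D(x+\pi)}$.
Since $w(x+\pi)=1/w(x)$, its norm is at most $CN^{\eps/2}$. Applying it to $h(A)D$ gives
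$|\sum_{j=0}^N(-1)^jh(t_j)|\le CN^\eps\|h(A)\|$. It remains to note that
\[
\sum_{j=1}^N(-1)^j\Delta_jh=2\sum_{j=0}^N(-1)^jh(t_j)-h(t_0)-(-1)^Nh(t_N)
\]
and that $|h(t_j)|\le\|h(A)\|$.
\end{proof}

The spectrum of a test operator must lie in $\overline\Sigma_\omega$, but we have to detect
the behaviour of $f$ slightly outside this sector. We do so with long Jordan blocks. Let $W$
be the backward shift on $\ell_r^L$, where $r\in\{1,2\}$. For $0\le y\le\omega$ and
$0\le\delta\le1$, put
\begin{equation}\label{block}
B=A\otimes\exp\big(i(y+\delta W)\big)\qquad\text{on }\ell_r^{(N+1)L}.
\end{equation}
The eigenvalues of $B$ are $t_je^{iy}$, and \eqref{Abel} gives $\|B^{-1}\|\le3K/t_0$. If $h$
is holomorphic near the eigenvalues, then
\[
h(B)=\sum_{k<L}H_k\otimes W^k,\qquad\text{where}\quad
H(\zeta):=h(e^{i(y+\delta\zeta)}A)=\sum_{k\ge0}H_k\zeta^k\quad\text{near }\zeta=0 .
\]

\begin{lemma}\label{Jordan}
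\begin{enumerate}[\rm(a)]
\item If $|\arg z|\ge\theta>\omega+2\delta$, then $\|z(z-B)^{-1}\|\le4K\sigma^{-2}$, where
$\sigma=\sin((\theta-\omega-2\delta)/2)$.
\item If $\|h(B)\|\le C$ for all $L$, then $\sum_kH_k\zeta^k$ converges for $|\zeta|<1$, and
its sum has norm at most $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $h(w)=z/(z-w)$. By \eqref{angle}, on every ray with $|\arg w|\le\omega+2\delta$ the
function $h$ is bounded by $\sigma^{-1}$ and has total variation at most $\sigma^{-2}$. So
\eqref{Abel} gives $\|H(\zeta)\|\le2K\sigma^{-2}$ for $|\zeta|\le2$. By Cauchy's estimates,
$\sum_k\|H_k\|\le4K\sigma^{-2}$.

(b) For $L>k$, the matrix $H_k$ is a block entry of $h(B)$, so $\|H_k\|\le C$. The $j$-th
block coordinate of $h(B)(x,\zeta x,\dots,\zeta^{L-1}x)$ is $\zeta^j\sum_{k<L-j}H_k\zeta^kx$.
Let $L\to\infty$ and apply Fatou's lemma.
\end{proof}

Matrices on $\ell_\infty^d$ with the same properties are obtained by transposing those on
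$\ell_1^d$. We now place the blocks inside a given space.

\begin{definition}
The space $V$ has property $(P_r)$ if $X$ has a basis $(x_j)$ and there is a constant $C$
with the following property. For all $k$ and $d$ there is $k'$ such that
$\operatorname{span}\{x_j:k<j\le k'\}$ contains a $C$-complemented subspace that is
$C$-isomorphic to the real space $\ell_r^d$.
\end{definition}

\begin{lemma}\label{geometry}
A super-reflexive space with a basis has $(P_2)$. A space with an unconditional basis that is
not super-reflexive has $(P_1)$ or $(P_\infty)$.
\end{lemma}

This follows from known results; see Appendix~\ref{App}.

\begin{lemma}\label{glue}
Let $V$ have $(P_r)$, and let $f$ preserve type $\omega$ on $V$. Let $B_n$ be invertible
matrices on $\ell_r^{d_n}$ with spectra in $\overline\Sigma_\omega$, such that
\begin{equation}\label{gluecond}
\|B_n\|\,\|B_{n+1}^{-1}\|\to0,\qquad
\limsup_{n\to\infty}\sup_{|\arg z|\ge\theta}\|z(z-B_n)^{-1}\|<\infty
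\quad\text{for each }\theta>\omega .
\end{equation}
Then there are $\psi<\pi$ and $C$ such that, for all large $n$ and all $p\neq0$ with
$|\arg p|\ge\psi$, the matrix $p-f(B_n)$ is invertible and $\|p(p-f(B_n))^{-1}\|\le C$.
\end{lemma}
\begin{proof}
Split the basis into consecutive finite blocks, with quaternionic spans $V_n$ and coordinate
projections $\Pi_n$, so that $V_n=E_n\oplus F_n$ and $E_n\cong\ell_r^{d_n}(\HH)$ with uniform
constants. Let $T_n$ act as $B_n$ on $E_n$ and as the scalar $\|B_n\|$ on $F_n$. Put
$a_n=(2\|T_n^{-1}\|)^{-1}$ and $b_n=2\|T_n\|$. After discarding finitely many $B_n$ at the
outset, we have $a_{n+1}\ge2b_n\ge2a_n$.

Define $Tx=\sum_nT_n\Pi_nx$ for those $x$ for which the series converges. This operator is
closed and injective, and it has dense domain and dense range. The Neumann series gives
\[
\|z(z-T_n)^{-1}-1\|\le\frac{b_n}{|z|}\quad\text{if }|z|\ge b_n,\qquad
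\|z(z-T_n)^{-1}\|\le\frac{|z|}{a_n}\quad\text{if }|z|\le a_n,
\]
and at most one $n$ satisfies neither condition. Let $|\arg z|\ge\theta>\omega$. It follows
that $\sum_nz(z-T_n)^{-1}\Pi_n$ converges in norm, and that its norm is at most
\[
\sup_k\|\Pi_1+\dots+\Pi_k\|+\sup_n\|\Pi_n\|\Big(4+\sup_n\|z(z-T_n)^{-1}\|\Big).
\]
The sum of this series is $z(z-T)^{-1}$. So $T$ is of type $\omega$, and $f(T)$ is sectorial.
Since $f(T)$ acts as $f(B_n)$ on $E_n$, the claim follows.
\end{proof}

\begin{theorem}\label{main}
Let $0\le\omega<\varphi\le\pi$, and let $f\not\equiv0$ be intrinsic on
$\{s\ne0:\arg s<\varphi\}$ and polynomially bounded on each smaller sector.
\begin{enumerate}[\rm(i)]
\item $f$ preserves type $\omega$ on every quaternionic Banach space if and only if {\rm(B)}
holds.
\item Let $V$ be super-reflexive with a basis. Then $f$ preserves type $\omega$ on $V$ if and
only if {\rm(H)} holds.
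\item Let $V$ have an unconditional basis and not be super-reflexive. Then $f$ preserves type
$\omega$ on $V$ if and only if {\rm(B)} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{Kato}, and necessity in (i) follows from (iii) with
$V=\ell^1(\HH)$. By Lemma~\ref{geometry} we may assume that $V$ has $(P_r)$ and that $f$
preserves type $\omega$ on $V$. We must prove (H) if $r=2$, and (B) if $r\in\{1,\infty\}$. By
(F3) we may replace $f(z)$ by $f(1/z)$, which changes neither (B) nor (H). If $r=\infty$, we
construct the matrices for $r=1$ and transpose them.

\emph{Step 1: there is an admissible angle.} Suppose not. By symmetry and the open mapping
theorem, there are points $z_n$ with $0\le\arg z_n<\omega+1/n$ such that $p_n=f(z_n)\ne0$ and
$|\arg p_n|\to\pi$.

Assume first that a subsequence converges to some $z_0\in\C\setminus\{0\}$. Then
$\arg z_0\le\omega$ and $f(z_0)\le0$. Let $T$ be the Jordan block $z_0+W$ on the span of the
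first $L$ basis vectors, and the identity on the closed span of the others. Here $L$ exceeds
the order of vanishing of $f$ at $z_0$. Then $T$ is injective and of type $\omega$. But $f(T)$
has a negative eigenvalue, or else $\ker f(T)^2\ne\ker f(T)$. So $f(T)$ is not sectorial, a
contradiction.

Otherwise we may assume that $|z_n|\to\infty$. Define $B_n$ by \eqref{block}, with the scalar
$A=|z_n|$, with $y=\min(\arg z_n,\omega)$ and with $\delta=2/n$. Then
$z_n=Ae^{i(y+\delta\zeta_n)}$ for some $\zeta_n\in[0,1/2)$. If $f(Ae^{iy})=p_n$, then $p_n$ is
an eigenvalue of $f(B_n)$, and we take $L=1$. If not, let $h=p_n/(p_n-f)$. For large $n$ the
function $H$ is meromorphic on the unit disc and has a pole at $\zeta_n$. By
Lemma~\ref{Jordan}(b) we can choose $L$ with $\|h(B_n)\|>n$. Since $\|B_n\|\le3|z_n|$ and
$\|B_n^{-1}\|\le3/|z_n|$, Lemma~\ref{Jordan}(a) shows that a subsequence satisfies
\eqref{gluecond}. This contradicts Lemma~\ref{glue}.

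\emph{Step 2: reduction to large $t$.} The functions $g_\lambda$ are now uniformly bounded on
a sector larger than $\Sigma_\omega$. By Cauchy's estimates, for fixed $R$ the total variation
of $t\mapsto g_\lambda(te^{iy})$ on $[1/R,R]$ is bounded, uniformly in $\lambda$ and in
$|y|\le\theta$ for $\theta$ close to $\omega$. So if one of the suprema in Steps 3 and 4 is
infinite, it stays infinite for all $R$ when we use only points $t>R$, or it stays infinite
for all $R$ when we use only points $t<1/R$. In Step 4 one alternative holds for all $\theta$
at once, since the supremum there increases with $\theta$. Replacing $f(z)$ by $f(1/z)$ if
necessary, we assume the first alternative.

\emph{Step 3: the case $r=2$.} Suppose that the supremum in \eqref{Hbis} is infinite for some
$\eps$. For each $n$ there are $\lambda_n$ and points $t_0<\dots<t_N$, with $t_0$ as large as
we wish, such that $h(t)=g_{\lambda_n}(te^{i\omega})$ satisfies
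$\sum_j|\Delta_jh|>2nN^\eps$. The real or the imaginary part $u$ of $h$ satisfies
$\sum_j|\Delta_ju|>nN^\eps$. By deleting points we can make the increments of $u$ alternate in
sign without changing this sum and without increasing $N$. Then
$|\sum_j(-1)^j\Delta_jh|>nN^\eps$.

Let $B_n=e^{i\omega}A$, with $A$ from Lemma~\ref{bases}(b). Then
$\|g_{\lambda_n}(B_n)\|\ge c_\eps n$. At each stage we choose $t_0\ge n\|B_{n-1}\|$. Together
with Lemma~\ref{Jordan}(a), for $L=1$ and $\delta=0$, this gives \eqref{gluecond}. We obtain a
contradiction to Lemma~\ref{glue} at $p=-\lambda_n$.

\emph{Step 4: the case $r\in\{1,\infty\}$.} Suppose that (B) fails. By \eqref{mprime},
\[
\sup_{\lambda>0}\ \sup_{|y|\le\theta}\Var_1(g_\lambda;y)=\infty
\qquad\text{for every admissible }\theta .
\]
For each large $n$ we can therefore choose $\lambda_n$, an angle $y_n\in[0,\omega+1/n]$ and
points $t_0<\dots<t_N$ with $t_0\ge n\|B_{n-1}\|$, along which
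$t\mapsto g_{\lambda_n}(te^{iy_n})$ has variation greater than $n$. Define $B_n$ by
\eqref{block}, with $A$ from Lemma~\ref{bases}(a), $y=\min(y_n,\omega)$ and $\delta=2/n$. For
$h=g_{\lambda_n}$, the function $H$ is holomorphic on the unit disc. At
$\zeta=(y_n-y)/\delta\in[0,1/2]$ we have $\|H(\zeta)\|=\|g_{\lambda_n}(e^{iy_n}A)\|>n$. By
Lemma~\ref{Jordan}(b) we can choose $L$ with $\|g_{\lambda_n}(B_n)\|>n$. Again
\eqref{gluecond} holds by Lemma~\ref{Jordan}(a), and this contradicts Lemma~\ref{glue}.
\end{proof}

\begin{corollary}
Condition {\rm(H)} is necessary and sufficient on every infinite-dimensional quaternionic
Hilbert space, and on $\ell^r(\HH)$ and $L^r([0,1];\HH)$ for $1<r<\infty$. Condition {\rm(B)}
is necessary and sufficient on $\ell^1(\HH)$, $c_0(\HH)$, $L^1([0,1];\HH)$ and
$C([0,1];\HH)$, and on the reflexive space $(\bigoplus_n\ell_1^n(\HH))_{\ell^2}$.
\end{corollary}
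\begin{proof}
Preservation passes to complemented subspaces of $X$, since an operator can be extended by
the identity. Each of the listed spaces contains a complemented subspace to which part (ii),
respectively part (iii), of Theorem~\ref{main} applies. Sufficiency is Theorem~\ref{Kato}.
\end{proof}

\begin{remark}
All the proofs apply with $\C$ in place of $\HH$, for functions that are real on the positive
axis; in the necessity part one takes $V=X\otimes_\R\C$. The test operators have dense domain
and dense range. Thus such a function, holomorphic on a sector larger than $\Sigma_\omega$,
preserves the sectorial operators of angle $\omega$ on all complex Banach spaces if and only
if (B) holds and $\omega_f\le\omega$. This answers (Q1) and (Q2) of \cite{BGT} for these
functions, and Theorem~\ref{main} answers (Q1$'$) for the spaces that it covers. We do not
settle the question for an arbitrary individual Banach space.
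\end{remark}

\section{The constant in Kato's theorem}\label{Const}

In this section $f$ is an intrinsic self-map of $\HH\setminus(-\infty,0]$, with $f(0)=0$ and
$f(\infty)=\infty$ as limits along the positive axis. The maximum principle for
$\arg f(e^w)$ on the strip $0<\Im w<\pi$ gives $|\arg f(z)|\le|\arg z|$. The gradient bound
used in Section~\ref{KatoSect} shows that $f$ is polynomially bounded on smaller sectors.
Such an $f$ is a complete Bernstein function if and only if $\Im f\ge0$ on the upper
half-plane \cite[Chapter 6]{SSV}.

Suppose that for every $\lambda>0$ there is a finite real measure $\mu_\lambda$ on
$(0,\infty)$, necessarily unique, such that
\begin{equation}\label{mu}
g_\lambda(z)=\int_{(0,\infty)}\frac t{t+z}\,d\mu_\lambda(t).
\end{equation}
We then put $\kappa(f)=\sup_\lambda\|\mu_\lambda\|$. Otherwise we put $\kappa(f)=\infty$.

\begin{theorem}\label{constant}
If $\kappa(f)<\infty$, then every operator $T$ of type $(M,\omega)$ satisfies
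\begin{equation}\label{avg}
\lambda(\lambda+f(T))^{-1}=\int_{(0,\infty)}\Phi_t\,d\mu_\lambda(t),
\end{equation}
and $f(T)$ is of type $(\kappa(f)M,\omega_f)$. Conversely, if $M(f(T))\le C\,M(T)$ for all
invertible sectorial $T$ on finite-dimensional Hilbert spaces, then $\kappa(f)\le C$. Finally,
$\kappa(f)\ge1$, with equality if and only if $f$ is a complete Bernstein function.
\end{theorem}
\begin{proof}
Let $\kappa(f)<\infty$. By \eqref{mu} and \eqref{angle},
$\Var_1(g_\lambda;y)\le\kappa(f)/\cos^2(y/2)$. So (B) holds for every $\omega$, and
Theorem~\ref{Kato} applies. The right-hand side of \eqref{avg} has both properties in
\eqref{char}. The first follows from Fubini's theorem. The second follows from dominated
convergence, since $g_\lambda(0)=\mu_\lambda((0,\infty))$ and
$\Phi_\tau(1-\Phi_t)=(\tau/t)(1-\Phi_\tau)\Phi_t$. This proves \eqref{avg}, and hence
$M(f(T))\le\kappa(f)M(T)$.

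For the converse, take distinct numbers $z_0,\dots,z_n>0$ and a nonzero real vector $c=(c_j)$
with $\sum_jc_j=0$. Choose a basis $w_0,\dots,w_n$ of $\R^{n+1}$ such that $w_n=c$, the
coordinates of $w_0$ sum to $1$, and the coordinates of each other $w_k$ sum to $0$. Let $Z$
be the matrix of $\operatorname{diag}(z_j)$ in this basis. For any function $h$, the $(0,n)$
entry of $h(Z)$ is $\sum_jc_jh(z_j)$. Let $T_R=\Lambda Z\Lambda^{-1}$, where
$\Lambda=\operatorname{diag}(R,1,\dots,1,1/R)$ and $R\ge1$. The conjugation multiplies the
$(0,n)$ entry by $R^2$ and every other entry by at most $R$. So, in the Euclidean norm of
$\HH^{n+1}$,
\[
\|h(T_R)\|=R^2\Big|\sum_jc_jh(z_j)\Big|+O\big(R\max_j|h(z_j)|\big).
\]
We apply this to $g_\lambda$ and to all the functions $z\mapsto t/(t+z)$. Letting $R\to\infty$
in $\|g_\lambda(T_R)\|\le C\,M(T_R)$ gives
\[
\Big|\sum_jc_jg_\lambda(z_j)\Big|\le C\sup_{t>0}\Big|\sum_jc_j\frac t{t+z_j}\Big| .
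\]
The function of $t$ on the right vanishes at $0$ and $\infty$. By the Hahn--Banach and Riesz
theorems on $C_0(0,\infty)$, there is a real measure $\mu$ with $\|\mu\|\le C$ such that
\[
g_\lambda(z)-g_\lambda(z')=\int\Big(\frac t{t+z}-\frac t{t+z'}\Big)\,d\mu(t)\qquad(z,z'>0).
\]
Letting $z'\to\infty$ gives \eqref{mu} for $z>0$, and then everywhere by analytic
continuation. Thus $\kappa(f)\le C$.

Letting $z\to0$ in \eqref{mu} shows that $\mu_\lambda$ has total mass $1$. So $\kappa(f)\ge1$,
with equality if and only if every $\mu_\lambda$ exists and is positive. In that case
$\Im g_\lambda\le0$ on the upper half-plane, so $\Im f\ge0$ there. Conversely, if $f$ is a
complete Bernstein function, then $g_\lambda$ is a Stieltjes function
\cite[Theorem 7.3]{SSV}. It is bounded on $(0,\infty)$ and vanishes at $\infty$, so
\eqref{mu} holds with $\mu_\lambda\ge0$. This last implication is Hirsch's case
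\cite{Hirsch}.
\end{proof}

\begin{remark}
For $f(s)=s^\alpha$ with $0<\alpha<1$, the measure is Kato's,
\[
d\mu_\lambda(t)=\frac{\sin(\alpha\pi)}\pi\,
\frac{\lambda t^{\alpha-1}\,dt}{\lambda^2+2\lambda t^\alpha\cos(\alpha\pi)+t^{2\alpha}} .
\]
Then \eqref{avg} is \eqref{KatoOld} at $p=-\lambda$, and the formula extends to non-real $p$
by the identity principle. So $f(T)$ is the operator constructed in \cite{CG}, and it is of
type $(M,\alpha\omega)$. We thus recover \cite[Theorem 5.5]{CG}, without the assumption that
$T$ is densely defined.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{geometry}}\label{App}

A super-reflexive space has nontrivial type, so it is $K$-convex by Pisier's theorem
\cite{Pisier}. By the theorem of Figiel and Tomczak-Jaegermann \cite{FTJ}, there is then a
constant $C$ such that, for each $d$, every subspace of $X$ of sufficiently large finite
dimension contains a subspace that is $2$-isomorphic to $\ell_2^d$ and $C$-complemented in
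$X$. Applying this to $\operatorname{span}\{x_j:k<j\le k'\}$ gives $(P_2)$.

Now let the basis be unconditional. After renorming, it is $1$-unconditional, and $X$ is a
Banach lattice. We use two facts from \cite[Section 1.f]{LT}. A lattice with an upper
$p$-estimate for some $p>1$ and a lower $q$-estimate for some $q<\infty$ has an equivalent
uniformly convex norm. A lattice that fails the first, respectively the second, of these
conditions contains, for every $d$, disjoint vectors $u_1,\dots,u_d$ that are $2$-equivalent
to the unit vector basis of $\ell_1^d$, respectively of $\ell_\infty^d$.

So if $X$ is not super-reflexive, such vectors exist for $r=1$ or for $r=\infty$. At most $k$
of them meet the first $k$ coordinates. Starting with $d+k$ vectors, discarding those and
truncating the others, we may assume that $u_1,\dots,u_d$ are finitely supported beyond $k$,
with equivalence constant $3$. For $r=\infty$ their span is uniformly complemented, by the
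Hahn--Banach theorem. For $r=1$ choose a functional $x^*$, of norm bounded independently of
$d$, with $x^*(u_j)=1$ for all $j$. Then
\[
x\mapsto\sum_{j=1}^dx^*(1_{\operatorname{supp}u_j}\,x)\,u_j
\]
is a projection onto their span. It is uniformly bounded, because
$\sum_j|x^*(1_{\operatorname{supp}u_j}\,x)|\le\|x^*\|\,\|x\|$ by unconditionality. \qed

\begin{thebibliography}{99}

\bibitem{ACQS} D. Alpay, F. Colombo, T. Qian, I. Sabadini, {\em The $H^\infty$ functional
calculus based on the $S$-spectrum for quaternionic operators and for $n$-tuples of
noncommuting operators}, J. Funct. Anal. {\bf 271} (2016), 1544--1584.

\bibitem{BC} J.-B. Baillon, Ph. Cl\'ement, {\em Examples of unbounded imaginary powers of
operators}, J. Funct. Anal. {\bf 100} (1991), 419--434.

\bibitem{BGT} C. Batty, A. Gomilko, Yu. Tomilov, {\em Resolvent representations for functions
of sectorial operators}, Adv. Math. {\bf 308} (2017), 896--940; arXiv:1602.00494.

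\bibitem{BGT2} C. Batty, A. Gomilko, Yu. Tomilov, {\em Functional calculi for sectorial
operators and related function theory}, J. Inst. Math. Jussieu {\bf 22} (2023);
arXiv:2101.05083.

\bibitem{BBL} C. Berg, K. Boyadzhiev, R. deLaubenfels, {\em Generation of generators of
holomorphic semigroups}, J. Austral. Math. Soc. Ser. A {\bf 55} (1993), 246--269.

\bibitem{CRS} R. Coifman, J. L. Rubio de Francia, S. Semmes, {\em Multiplicateurs de Fourier
de $L^p(\R)$ et estimations quadratiques}, C. R. Acad. Sci. Paris S\'er. I {\bf 306} (1988),
351--354.

\bibitem{CG} F. Colombo, J. Gantner, {\em Fractional powers of quaternionic operators and
Kato's formula using slice hyperholomorphicity}, Trans. Amer. Math. Soc. {\bf 370} (2018),
1045--1100; arXiv:1506.01266.

\bibitem{CG2} F. Colombo, J. Gantner, {\em An application of the $S$-functional calculus to
fractional diffusion processes}, Milan J. Math. {\bf 86} (2018), 225--303.

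\bibitem{CMS} F. Colombo, F. Mantovani, P. Schlosser, {\em Nonlocal Fourier laws for heat
propagation via fractional powers of vector operators}, arXiv:2604.13214.

\bibitem{Enflo} P. Enflo, {\em Banach spaces which can be given an equivalent uniformly
convex norm}, Israel J. Math. {\bf 13} (1972), 281--288.

\bibitem{FTJ} T. Figiel, N. Tomczak-Jaegermann, {\em Projections onto Hilbertian subspaces of
Banach spaces}, Israel J. Math. {\bf 33} (1979), 155--171.

\bibitem{Gantner} J. Gantner, {\em Operator theory on one-sided quaternionic linear spaces:
intrinsic $S$-functional calculus and spectral operators}, arXiv:1803.10524.

\bibitem{GT} A. Gomilko, Yu. Tomilov, {\em On subordination of holomorphic semigroups}, Adv.
Math. {\bf 283} (2015), 155--194.

\bibitem{GG} V. I. Gurari\u{\i}, N. I. Gurari\u{\i}, {\em Bases in uniformly convex and
uniformly smooth Banach spaces}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 35} (1971), 210--215.

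\bibitem{Haase} M. Haase, {\em The functional calculus for sectorial operators},
Birkh\"auser, Basel, 2006.

\bibitem{Hirsch} F. Hirsch, {\em Int\'egrales de r\'esolvantes et calcul symbolique}, Ann.
Inst. Fourier {\bf 22} (1972), no.~4, 239--264.

\bibitem{HMW} R. Hunt, B. Muckenhoupt, R. Wheeden, {\em Weighted norm inequalities for the
conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. {\bf 176} (1973), 227--251.

\bibitem{James} R. C. James, {\em Super-reflexive spaces with bases}, Pacific J. Math.
{\bf 41} (1972), 409--419.

\bibitem{Kato} T. Kato, {\em Note on fractional powers of linear operators}, Proc. Japan
Acad. {\bf 36} (1960), 94--96.

\bibitem{LT} J. Lindenstrauss, L. Tzafriri, {\em Classical Banach spaces II}, Springer,
Berlin, 1979.

\bibitem{Pisier} G. Pisier, {\em Holomorphic semi-groups and the geometry of Banach spaces},
Ann. of Math. (2) {\bf 115} (1982), 375--392.

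\bibitem{SSV} R. L. Schilling, R. Song, Z. Vondra\v cek, {\em Bernstein functions}, 2nd ed.,
de Gruyter, Berlin, 2012.

\bibitem{Schw} F. L. Schwenninger, {\em On measuring unboundedness of the $H^\infty$-calculus
for generators of analytic semigroups}, J. Funct. Anal. {\bf 271} (2016), 49--84.

\bibitem{STW} M. N. Spijker, S. Tracogna, B. D. Welfert, {\em About the sharpness of the
stability estimates in the Kreiss matrix theorem}, Math. Comp. {\bf 72} (2003), 697--713.

\end{thebibliography}
\end{document}
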